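\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{On the distortion of arbitrary sets by random matrices with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constants, the expected distortion of inner products on an arbitrary set $T\subset\R^n$ by a matrix with i.i.d.\ symmetric, heavy-tailed entries. The entries have a log-convex tail which decays at least like $x^{-q}$ at every scale, for some $q>4$. The distortion is the sum of three terms: the gaussian one, the effect of a single row, and the effect of the largest entry of each column. This is a two-sided Bai-Yin theorem for every index set, and its upper half gives a bound for all matrices with independent entries and more than four moments. We also prove a two-sided Chevet-Seginer formula, with absolute constants, for the norm of such matrices from an arbitrary normed space into $\ell_2^N$. It holds for every gaussian mixture of finite variance.
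\end{abstract}

\section{Introduction}

The aim of this article is to find the exact order of the distortion that a random matrix with heavy-tailed entries causes on an arbitrary subset of $\R^n$. For the Euclidean ball, the asymptotic answer is due to Bai and Yin \cite{BY}.

\begin{Theorem}
Let $A$ be an $N\times n$ matrix with i.i.d.\ entries that have mean zero, variance one and a finite fourth moment. If $n/N\to\beta\in(0,1)$, then the extreme singular values of $A/\sqrt N$ tend to $1\pm\sqrt\beta$ almost surely.
\end{Theorem}

Denote the rows of $A$ by $X_1,\dots,X_N$, and for a bounded set $T\subset\R^n$ let
$$
Q_N(T)=\E\sup_{t,t'\in T}\Big|\frac1N\sum_{i=1}^N\inr{X_i,t}\inr{X_i,t'}-\inr{t,t'}\Big|.
$$
By polarization, $Q_N(T)$ is within a factor of $2$ of the expected supremum of the quadratic empirical process $|N^{-1}\sum_i\inr{X_i,t}^2-|t|^2|$ over the absolutely convex hull of $T$. For $T=B_2^n$ it equals $\E\|N^{-1}A^*A-I\|$. Other choices of $T$ lead to restricted isometry constants, Johnson-Lindenstrauss embeddings and low-$M^*$ estimates.

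\begin{Question}\label{qu}
Suppose that the entries of $A$ are independent and heavy-tailed.
\begin{description}
\item{1.} Which parameters of $T$ determine $Q_N(T)$?
\item{2.} Which parameters determine the norm $\sup_{t\in T}|At|$?
\end{description}
\end{Question}

Previous work falls into two groups. In the first, $T$ is the ball and the tails are heavy. Mendelson and Paouris \cite{MP} proved that $q>4$ moments give the Bai-Yin rate $\sqrt{n/N}$ non-asymptotically. Independent rows with dependent coordinates were treated in \cite{SV,GLPT,Tik,AZ}, and \cite{GLPT} also covers sparse vectors. These arguments use the particular geometry of the index set.

In the second group, $T$ is arbitrary and the tails are light. Let $g_1,\dots,g_n$ be independent standard gaussian variables and set
$$
d_2(T)=\sup_{t\in T}|t|,\qquad G(T)=\E\sup_{t\in T}\Big|\sum_{j=1}^nt_jg_j\Big|.
$$
For subgaussian rows \cite{KM,MPT,Men},
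\begin{equation}\label{eq:subg}
Q_N(T)\lesssim \frac{d_2(T)G(T)}{\sqrt N}+\frac{G^2(T)}{N}.
\end{equation}
The second main result of \cite{MP} is that \eqref{eq:subg} holds for isotropic, unconditional, log-concave rows if the gaussian variables are replaced by exponential ones. Further upper bounds appear in \cite{Men,BM,DHUW}. They require control of moments whose order grows with the size of the problem. The reason is familiar: $q$ moments allow a union bound over polynomially many points, while a chain has exponentially many. To our knowledge, the order of $Q_N(T)$ was not known for general $T$ for any entry distribution with a polynomial tail.

To describe the distributions we consider, let $\eps$ be a random sign and let $Y$ be an independent variable with $Pr(Y>y)=e^{-y}$.

\begin{Assumption}\label{ass}
Let $q>4$ and $L\ge1$. The variable $\zeta$ is of the form $\eps\phi(Y)$, where $\phi:[0,\infty)\to[0,\infty)$ is convex, $\phi(0)=0$, $\phi(1)=1$, and
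$$
\phi(x+y)\le Le^{y/q}\phi(x)\quad\text{for all }x\ge1,\ y\ge0.
$$
\end{Assumption}

Convexity of $\phi$ means that the tail of $\zeta$ is log-convex. The growth condition means that it decays at least like $x^{-q}$ at every scale. We say that $\xi$ is {\it dominated} by $\zeta$ if $Pr(|\xi|>Lx)\le L\,Pr(|\zeta|>x)$ for all $x>0$, and that the two are {\it equivalent} if each dominates the other. The following symmetric laws are equivalent to some such $\zeta$: Pareto and Student laws of index $q>4$, the lognormal law, and Weibull laws of shape $0<\alpha\le1$, including the exponential one.

With $\zeta_j,\zeta_{ij}$ independent copies of $\zeta$, put
$$
E(T)=\E\sup_{t\in T}\Big|\sum_{j=1}^nt_j\zeta_j\Big|,\qquad
D_N(T)=\Big(\E\sup_{t\in T}\sum_{j=1}^nt_j^2\max_{i\le N}\zeta_{ij}^2\Big)^{1/2}.
$$
Our main result answers the first part of Question \ref{qu}.

\vskip0.3cm
\noindent{\bf Theorem A.} {\it For every $q>4$ and $L\ge1$ there are $c_1,c_2>0$ for which the following holds. Let $\zeta$ satisfy Assumption \ref{ass}, let $N,n\ge1$, and let $T\subset\R^n$ be bounded.
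\begin{description}
\item{1.} If the entries of $A$ are independent, have mean zero and variance one, and are dominated by $\zeta$, then
$$
Q_N(T)\le c_1\left(\frac{d_2(T)G(T)}{\sqrt N}+\frac{E^2(T)}{N}+\frac{D_N^2(T)}{N}\right).
$$
\item{2.} If, in addition, they are symmetric, identically distributed and equivalent to $\zeta$, then
$$
Q_N(T)\ge c_2\left(\frac{d_2(T)G(T)}{\sqrt N}+\frac{E^2(T)}{N}+\frac{D_N^2(T)}{N}\right).
$$
\end{description}}

Thus the term of order $N^{-1/2}$ is the gaussian one, even when only a few moments exist. Heavy tails enter in two ways only: through one row, and through the largest entry of each column. Both $E(T)$ and $D_N(T)$ involve just $n$ independent variables. There are no logarithmic factors and no restrictions on $N$, $n$ or $T$.

Taking a Pareto variable for $\zeta$ gives a bound under a moment assumption alone.

\begin{Corollary}\label{cor:moments}
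Let $q>4$, and let $\zeta$ be symmetric with $Pr(|\zeta|>x)=(1+x)^{-q}$. If the entries of $A$ are independent, have mean zero and variance one, and $\E|A_{ij}|^q\le L$, then for every bounded $T$,
$$
Q_N(T)\lesssim_{q,L}\frac{d_2(T)G(T)}{\sqrt N}+\frac{E^2(T)}{N}+\frac{1}{N^{1-2/q}}\,\E\sup_{t\in T}\sum_{j=1}^nt_j^2\zeta_j^2.
$$
\end{Corollary}

For $T=B_2^n$ and $n\le N$ the right-hand side is $O(\sqrt{n/N})$, which is the quantitative Bai-Yin theorem of \cite{MP} in expectation. At the other end of the range, for exponential entries, Theorem A gives
\begin{equation}\label{eq:exp}
Q_N(T)\sim\frac{d_2(T)G(T)}{\sqrt N}+\frac{E^2(T)}{N}.
\end{equation}
For that ensemble, \eqref{eq:exp} replaces $E(T)$ by $G(T)$ in the leading term of the bound of \cite{MP}, and shows that the result is optimal. As a third example, let $\delta_k$ be the restricted isometry constant of order $k$ of $A/\sqrt N$. If the entries are i.i.d.\ and symmetric, have variance one, and have a tail of order $x^{-q}$ with $q>4$, then for $2\le k\le n$,
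\begin{equation}\label{eq:rip}
\E\delta_k\sim\sqrt{\frac{k\log(en/k)}{N}}+\frac kN\Big(\frac nk\Big)^{2/q}+\frac{(nN)^{2/q}}{N}.
\end{equation}

The second part of Question \ref{qu} can be answered for a larger class of entries.

\vskip0.3cm
\noindent{\bf Theorem B.} {\it Let $\xi$ be symmetric with $0<\E\xi^2<\infty$, and assume that $x\mapsto Pr(\xi^2>x)$ is log-convex on $[0,\infty)$. If the entries of $A$ are independent copies of $\xi$, then for every bounded $T\subset\R^n$,
$$
\E\sup_{t\in T}|At|^2\sim\E\sup_{t\in T}\sum_{j=1}^nt_j^2\sum_{i=1}^NA_{ij}^2+\sup_{u\in S^{N-1}}\Big(\E\sup_{t\in T}|\inr{u,At}|\Big)^2,
$$
with absolute constants.}
\vskip0.3cm

Every gaussian mixture of finite variance satisfies the hypothesis. For gaussian entries Theorem B is Chevet's inequality \cite{Ch} with a Euclidean target, and for $T=B_2^n$ it is a statement of the type of Seginer's theorem \cite{Seg}. Chevet inequalities for exponential entries, and for Weibull entries of shape $1\le\alpha\le2$, were proved in \cite{ALLPT,LS}. Some assumption on the tail is needed. If $n=N^2$ and $\xi$ is a random sign with probability $1/n$ and $0$ otherwise, then for $T=B_2^n$ the right-hand side stays bounded, while the longest row does not.

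Our estimates are in expectation and rely on the independence of the entries. They do not cover general rows with dependent coordinates, and Theorem A does not cover the endpoint $q=4$.

As in \cite{MP}, we split each vector $At$ into a regular part and a peaky part. What is new is the way the peaks are controlled, with no union bound over $T$. We condition on the rows in which the maximizer is large and then reveal their entries one by one. Each entry is a sum of three pieces: one that is dominated by a fresh entry, a small drift, and a rare exceptional value. The exceptional values are charged to the columns. The use of the chain rule for entropy goes back to Marton \cite{Mar}. Conditioning on a maximizer is used in \cite{RZ}, and recently, for log-concave vectors, in \cite{Zh}. The separation of exceptional entries is in the spirit of the heavy pairs of Kahn and Szemer\'edi \cite{FKS}.

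Section \ref{sec:pre} contains comparison lemmas and estimates on sums of copies of $\zeta$. In Section \ref{sec:entries} we decompose the conditioned entries and derive two consequences. Section \ref{sec:proj} uses the first of them to decompose the set $AT$. The upper and lower estimates are completed in Section \ref{sec:est}.

\section{Preliminaries}\label{sec:pre}

We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. The constants are absolute in Lemma \ref{lem:entry}, Theorem \ref{thm:top} and Theorem B. Elsewhere they may depend on $q$ and $L$.

The Euclidean norm is $|\cdot|$, and $(y_i^*)$ is the non-increasing rearrangement of $(|y_i|)$. Put
$$
\|y\|_{[k]}=\Big(\sum_{i\le k}(y_i^*)^2\Big)^{1/2},\qquad \|x\|_T=\sup_{t\in T}|\inr{t,x}|.
$$
By monotone convergence we may assume that $T$ is finite. We may also assume that it is symmetric and contains $0$. We often abbreviate $d=d_2(T)$, $G=G(T)$, $E=E(T)$ and $D=D_N(T)$. Note that $d\lesssim G$. Two more parameters will be used:
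$$
W(T)=\sup_{u\in S^{N-1}}\E\|A^*u\|_T,\qquad
\Xi_\tau(T)=\sup_{t\in T}\sum_{j=1}^nt_j^2\sum_{i=1}^N(A_{ij}^2-\tau^2)_+ .
$$

We need two classical results. By the Majorizing Measures Theorem \cite{Tal}, there are sets $T_s\subset T$ with $|T_s|\le2^{2^s}$ and maps $\pi_s:T\to T_s$ such that
\begin{equation}\label{eq:mm}
\sup_{t\in T}\sum_{s\ge0}2^{s/2}|t-\pi_st|\lesssim G(T).
\end{equation}
By the Hoffmann-J{\o}rgensen inequality \cite[Theorem 6.20]{LT}, independent, mean zero random vectors $Z_i$ in a normed space satisfy
\begin{equation}\label{eq:hj}
\E\Big\|\sum_iZ_i\Big\|^2\lesssim\Big(\E\Big\|\sum_iZ_i\Big\|\Big)^2+\E\max_i\|Z_i\|^2.
\end{equation}

Write $Z\prec Z'$ if $\E\Phi(Z)\le\E\Phi(Z')$ for every convex $\Phi$, and $Z\prec_+Z'$ if this holds for every non-decreasing convex $\Phi$. The next lemma is standard (see \cite{KW}).

\begin{Lemma}\label{lem:comp}
\begin{description}
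\item{1.} Suppose that $Pr(|Z|>x)\le K\,Pr(|Z'|>x)$ for all $x>0$, where $K\ge1$. Then $|Z|\prec_+K|Z'|$. If both variables are symmetric, then $Z\prec KZ'$.
\item{2.} Let $(Z_m)$ be a finite sequence adapted to $({\cal F}_m)$, and let $(Z_m')$ be independent. If $Z_m\prec Z_m'$ conditionally on ${\cal F}_{m-1}$ for every $m$, then $\E[\Phi((Z_m))|{\cal F}_0]\le\E\Phi((Z_m'))$ for every $\Phi$ that is convex in each variable. The same holds for $\prec_+$ if $\Phi$ is also non-decreasing in each variable.
\end{description}
\end{Lemma}

\proof
Let $\delta$ be an independent $\{0,1\}$-valued variable with mean $1/K$. Then $|Z|\prec K\delta|Z|$ by Jensen's inequality, and $\delta|Z|$ is stochastically smaller than $|Z'|$. In the symmetric case apply this to $\Phi(x)+\Phi(-x)$. For the second part, replace the variables one at a time, starting from the last.
\endproof

For the rest of this section the entries of $A$ are independent copies of a variable $\zeta$ that satisfies Assumption \ref{ass}. Throughout the article,
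$$
r=(q+4)/2,\qquad\text{so that }4<r<q.
$$
Since $\phi(y)\lesssim e^{y/q}$, we have $\E|\zeta|^r\lesssim1$, and so $\|\inr{X_1,v}\|_{L_r}\lesssim|v|$ by Khintchine's inequality. Since $\phi(y)\ge y$ for $y\ge1$, we have $Pr(|\zeta|>x)\ge e^{-1-x}$. Hence a standard gaussian variable satisfies $g\prec C\zeta$, and $G\lesssim E$.

\begin{Lemma}\label{lem:sums}
For every bounded $T\subset\R^n$ the following hold.
\begin{description}
\item{1.} For $u\in\R^N$, $\E\|A^*u\|_T\lesssim|u|\,G+\|u\|_4\,E$. In particular, $W(T)\lesssim E$.
\item{2.} If $1\le k\le N$ and $\tau=(N/k)^{1/r}$, then $\E\,\Xi_\tau(T)\lesssim d^2k\tau^2+D^2$.
\item{3.} If $\eps_{ij}$ are independent random signs, then
$$
\E\sup_{t,t'\in T}\Big|\sum_{j}t_jt_j'\sum_{i}\eps_{ij}A_{ij}^2\Big|\lesssim\sqrt N\,dG+D^2.
$$
\end{description}
\end{Lemma}

\proof
Let $Y_1,\dots,Y_N$ be independent copies of $Y$, let $b=\log(eN)$, and let $f$ be $\phi$ or $\phi^2$. Below, $V$ and $V'$ denote non-negative variables with tails $\lesssim e^{-x}$; they may change from line to line. Since $Pr(b+V>y)\lesssim Pr(\max_iY_i>y)$ for all $y$,
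\begin{equation}\label{eq:max}
Pr(f(b+V)>x)\lesssim Pr\big(\max_{i\le N}f(Y_i)>x\big)\quad\text{for all }x>0.
\end{equation}
We first claim that
\begin{equation}\label{eq:tops}
\sum_{i\le N}(f(Y_i)-f(b))_+\le2f(b+V).
\end{equation}
Put $x_i=(Y_i-b)_+$ and $V=\max\{\max_ix_i,\frac12\sum_ix_i\}$. Then $Pr(\max_ix_i>x)\le e^{-x}$ and $\E\exp(\frac12\sum_ix_i)=(1+e^{-b})^N\le e$, so $V$ has the required tail. By convexity, $f(b+x_i)-f(b)\le(x_i/V)f(b+V)$, and \eqref{eq:tops} follows.

Next, let $S'=\sum_i\eps_i\min\{f(Y_i),f(b)\}$. Since $\E f^2(Y)\lesssim1$, Bernstein's inequality gives
$$
Pr(|S'|>x)\le2\exp(-c\min\{x^2/N,\,x/f(b)\}).
$$
Set $S=S'\ind_{\{|S'|\le N/f(b)\}}$. Using \eqref{eq:tops}, we obtain symmetric variables $S$ and $\tilde S$ with
\begin{equation}\label{eq:split}
\sum_{i\le N}\eps_if(Y_i)=S+\tilde S,\qquad S\prec C\sqrt N\,g,\qquad|\tilde S|\lesssim f(b)V+f(b+V').
\end{equation}

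To prove (1), take $f=\phi$. By the growth condition, $|\tilde S|\lesssim N^{1/q}(\phi(1+V)+\phi(1+V'))$, so $\tilde S\prec CN^{1/q}\zeta$. Now $\Phi(S+\tilde S)\le\frac12\Phi(2S)+\frac12\Phi(2\tilde S)$ for convex $\Phi$, and $N$ is arbitrary. By Jensen's inequality, for every $k$,
$$
\zeta_1+\dots+\zeta_k\prec C(\sqrt k\,g+k^{1/q}\zeta),
$$
with $g$ and $\zeta$ independent. Split the ranks of the coordinates of $u$ into the blocks $[2^l,2^{l+1})$, and put $c_l=u^*_{2^l}$. By the contraction principle and Lemma \ref{lem:comp},
$$
\E\|A^*u\|_T\lesssim\Big(\sum_l2^lc_l^2\Big)^{1/2}G+\Big(\sum_l2^{l/q}c_l\Big)E.
$$
It remains to note that $\sum_l2^lc_l^2\le3|u|^2$, $c_l\le2^{-l/4}\|u\|_4$ and $q>4$.

For (2) and (3), take $f=\phi^2$. Convexity gives $\phi(b+x)\ge\phi(b)x/b$, and so $f(b+x)\ge f(b)x$ when $x\ge b^2$. Also, $f(b)b^2\lesssim N^{2/r}$. Therefore
\begin{equation}\label{eq:fb}
f(b)V\lesssim N^{2/r}+f(b+V).
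\end{equation}
The sum $Z=\sum_i(\min\{f(Y_i),f(b)\}-\tau^2)_+$ has terms in $[0,f(b)]$, and $\E Z\le N\tau^{2-r}\E|\zeta|^r\lesssim k\tau^2$. Since $\E e^{Z/f(b)}\le e^{2\E Z/f(b)}$, we have $Z\le2\E Z+f(b)V$. By \eqref{eq:tops}, \eqref{eq:fb} and the inequality $N^{2/r}\le k\tau^2$,
$$
\sum_{i\le N}(f(Y_i)-\tau^2)_+\lesssim k\tau^2+f(b+V)+f(b+V').
$$
Apply this in each column. Then \eqref{eq:max} and Lemma \ref{lem:comp} give (2).

Finally, apply \eqref{eq:split} in each column. The variables $S$ contribute at most $C\sqrt N\,\E\sup_{t,t'}|\sum_jt_jt_j'g_j|$. This is $\lesssim\sqrt N\,dG$ by the Sudakov-Fernique inequality, because
$$
\sum_j(t_jt_j'-w_jw_j')^2\le2d^2(|t-w|^2+|t'-w'|^2)\quad\text{for }t,t',w,w'\in T.
$$
Since $2|t_jt_j'|\le t_j^2+t_j'^2$, by \eqref{eq:fb} and \eqref{eq:max} the variables $\tilde S$ contribute at most $C(d^2N^{2/r}+D^2)$. As $d^2N^{2/r}\lesssim\sqrt N\,dG$, (3) follows.
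\endproof

\section{Decomposition of conditioned entries}\label{sec:entries}

In the next two statements we assume only that $\phi\ge0$, $\phi(0)=0$, and $\phi^2$ is convex and not identically zero. Let $P$ be the law of $(\eps,Y)$, and let $\zeta$ have the law of $\eps\phi(Y)$ under $P$. Set $F(x)=Pr(|\zeta|>x)$ and $\sigma^2=\E\zeta^2<\infty$.

Suppose now that $(\eps,Y)$ has a density $\rho=\rho(\eps,Y)$ with respect to $P$. Put $\xi=\eps\phi(Y)$ and $\iota=\int\rho\log\rho\,dP$. We call the entry {\it exceptional} on the event
$$
{\cal E}=\big\{\rho>2\ \text{ and }\ \phi(Y)>2\phi\big((Y-2\log\rho)_+\big)\big\}.
$$

\begin{Lemma}\label{lem:entry}
Under the measure $\rho\,dP$ the following hold.
\begin{description}
\item{1.} $\E\,\ind_{\cal E}\log\rho\lesssim\iota$. In particular, $Pr({\cal E})\lesssim\iota$.
\item{2.} If $m=\E\,\xi\ind_{{\cal E}^c}$, then $m^2\lesssim\sigma^2\iota$ and $\xi\ind_{{\cal E}^c}-m\prec32\zeta$.
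\item{3.} For $\ell\ge1$, let $B=\phi(Y+\ell/4)\ind_{\{\rho\le e^{\ell/4}\}}$. Then $Pr(B>x)\le e^{\ell/2}F(x)$ for $x>0$, and on ${\cal E}$,
$$
\frac{\ell}{\log\rho}\,\xi^2\lesssim\xi^2+B^2.
$$
\end{description}
\end{Lemma}

\proof
We have $\iota=\int(\rho\log\rho-\rho+1)\,dP$. The integrand is $\gtrsim(\rho-1)^2$ if $\rho\le2$, and $\gtrsim\rho\log\rho$ if $\rho>2$. This gives (1), as well as $Pr(\rho>2)\lesssim\iota$ and $\int(\rho\ind_{\{\rho\le2\}}-1)^2dP\lesssim\iota$.

For $x>0$ write $\{\phi>x\}=(y_x,\infty)$, so that $F(x)=e^{-y_x}$. If $\rho>2$ and $Y-2\log\rho>y_x$, then $Y>y_x$ and $\rho<e^{(Y-y_x)/2}$. The probability of this event is therefore at most $\int_{y_x}^\infty e^{(y-y_x)/2-y}dy=2F(x)$. Hence $\xi^\circ=\xi\ind_{{\cal E}^c}$ satisfies
$$
Pr(|\xi^\circ|>x)\le2F(x)+2F(x/2)\le4F(x/2).
$$
The difference of two independent copies of $\xi^\circ$ is symmetric and has a tail that is at most $8F(x/4)$. By Jensen's inequality and Lemma \ref{lem:comp}, $\xi^\circ-m\prec32\zeta$. Since $\int\xi\,dP=0$,
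$$
m=\int\xi\,(\rho\ind_{\{\rho\le2\}}-1)\,dP+\E\,\xi^\circ\ind_{\{\rho>2\}},
$$
and by the Cauchy-Schwarz inequality both terms are $O(\sigma\sqrt\iota)$. This proves (2).

For (3), $Pr(B>x)\le e^{\ell/4}P(Y>y_x-\ell/4)\le e^{\ell/2}F(x)$. The last inequality of (3) is clear if $\log\rho>\ell/4$, so assume the opposite. On ${\cal E}$, the function $\phi^2$ increases by at least $\frac34\phi^2(Y)$ over an interval that ends at $Y$ and has length at most $2\log\rho$. By convexity,
$$
B^2=\phi^2(Y+\ell/4)\ge\frac\ell4\cdot\frac{3\phi^2(Y)}{8\log\rho}.
$$
\endproof

Realize the entries of $A$ as $\eps_{ij}\phi(Y_{ij})$. Let ${\cal G}$ be an event of positive probability, and reveal a fixed list of distinct pairs $(\eps_{ij},Y_{ij})$ one at a time under $Pr(\cdot|{\cal G})$. Given the past, each pair has a density $\rho$ with respect to $P$, and an entropy $\iota$. Their joint density is at most $1/Pr({\cal G})$, so by the chain rule for relative entropy,
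\begin{equation}\label{eq:chain}
\E\Big[\sum\iota\,\Big|\,{\cal G}\Big]\le\log\frac1{Pr({\cal G})}.
\end{equation}
Applying Lemma \ref{lem:entry} conditionally on the past, each revealed entry takes the form
\begin{equation}\label{eq:three}
\xi=Z+m+\xi\ind_{\cal E},
\end{equation}
where $Z\prec32\zeta$ conditionally, and $m^2\lesssim\sigma^2\iota$.

The following theorem is the main tool of the article.

\begin{Theorem}\label{thm:top}
For every bounded $T\subset\R^n$, $1\le k\le N$ and $\tau\ge0$,
$$
\E\sup_{t\in T}\|At\|_{[k]}\lesssim W(T)+d\sigma\sqrt{k\log(eN/k)}+\big(d^2k\tau^2+\E\,\Xi_\tau(T)\big)^{1/2}.
$$
\end{Theorem}

\proof
Let $K=\lfloor\log_2k\rfloor+1$. For $0\le l<K$ put
$$
J_l=\{p\le k:2^l\le p<2^{l+1}\},\qquad \ell_l=\log(eN/2^l).
$$
Choose $t\in T$ that attains the supremum, and let $y=At$. Let $u_p=y_p^*/\|y\|_{[k]}$ for $p\le k$, or $u=e_1$ if $y=0$. Since $\sum_l2^lu_{2^l}^2\le3$, the integers $n_l=\lceil K2^lu_{2^l}^2\rceil$ have a sum of at most $4K$. Set $c_l=(n_l/(K2^l))^{1/2}$. Then
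$$
u_p\le c_l\ \text{ for }p\in J_l,\qquad\sum_l2^lc_l^2\le4,
$$
and the random sequence $c=(c_l)$ takes at most $2^{5K}$ values.

List the rows whose ranks in $(|y_i|)$ lie in $J_l$ as $i(p)$, $p\in J_l$, in increasing order of their indices. Let $\eta_p\in\{-1,1\}$ be the sign of $y_{i(p)}$, and write $c(p)=c_l$ and $\ell(p)=\ell_l$ for $p\in J_l$. Then
\begin{equation}\label{eq:lin}
\sup_{t\in T}\|At\|_{[k]}\le\Big\|\sum_{p\le k}c(p)\eta_pX_{i(p)}\Big\|_T.
\end{equation}

We reveal information in the following order. First reveal $c$. Then, for $l=0,1,\dots$, reveal $(i(p),\eta_p)_{p\in J_l}$, followed by the entries of these rows, one at a time. Denote by $\rho_{pj},\iota_{pj},Z_{pj},m_{pj}$ and ${\cal E}_{pj}$ the objects in \eqref{eq:three} for the entry $\xi_{pj}=A_{i(p),j}$.

Let $\Lambda_l$ consist of $c$ and of the indices and signs of the blocks $J_0,\dots,J_l$. Given $c$, it takes at most $\exp(C2^l\ell_l)$ values. Let $\kappa$ be minus the logarithm of the probability of the observed value of $c$, so that $\E\kappa\le5K\log2\lesssim\log(eN)$. Apply \eqref{eq:chain} to each event $\{\Lambda_l=\lambda\}$ and to the rows it specifies, and keep only the terms of the last block. Since $2^l\ell_l\ge\log(eN)$,
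\begin{equation}\label{eq:budget}
\E\Big[\sum_{p\in J_l}\sum_j\iota_{pj}\,\Big|\,c\Big]\le\kappa+C2^l\ell_l\lesssim\beta\,2^l\ell_l,
\end{equation}
where $\beta=1+\kappa/\log(eN)$ satisfies $\E\beta\lesssim1$. We now substitute \eqref{eq:three} in \eqref{eq:lin} and estimate the three resulting terms.

Each $\eta_p$ is known before row $i(p)$ is revealed, so $\eta_pZ_{pj}\prec32\zeta$ conditionally on the past. By Lemma \ref{lem:comp}, applied conditionally on $c$, the variables $Z_{pj}$ contribute at most $64W(T)$ in expectation.

Since $\sum_pc(p)^2\le4$, the drifts contribute at most $2d(\sum_{p,j}m_{pj}^2)^{1/2}$. By \eqref{eq:budget}, the expectation of this is
$$
\lesssim d\sigma\Big(\sum_l2^l\ell_l\Big)^{1/2}\lesssim d\sigma\sqrt{k\log(eN/k)}.
$$

By the Cauchy-Schwarz inequality, the exceptional entries contribute at most $(R_1R_2)^{1/2}$, where
$$
R_1=\sum_{p,j}\ind_{{\cal E}_{pj}}\,c(p)^2\,\frac{\log\rho_{pj}}{\ell(p)},\qquad
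R_2=\sup_{t\in T}\sum_{p,j}\ind_{{\cal E}_{pj}}\,t_j^2\,\frac{\ell(p)}{\log\rho_{pj}}\,\xi_{pj}^2.
$$
By Lemma \ref{lem:entry}(1) and \eqref{eq:budget}, $\E R_1\lesssim\E\,\beta\sum_l2^lc_l^2\lesssim1$. Let $B_{pj}$ be the variable of Lemma \ref{lem:entry}(3) with $\ell=\ell(p)$. The rows $i(p)$ are distinct, so
$$
R_2\lesssim d^2k\tau^2+\Xi_\tau(T)+\sup_{t\in T}\sum_jt_j^2\sum_{p\le k}(B_{pj}^2-\tau^2)_+.
$$
Put $N_p=\lceil e^{\ell(p)/2}\rceil$. Conditionally on the past, the tail of $B_{pj}$ is at most $\min\{1,N_pF\}$. This is at most twice the tail of the maximum of $N_p$ independent copies of $|\zeta|$. Hence, conditionally,
$$
(B_{pj}^2-\tau^2)_+\prec_+2\sum_{i\le N_p}(\zeta_i^2-\tau^2)_+.
$$
Moreover, $\sum_{p\le k}N_p\lesssim\sum_l2^l(N/2^l)^{1/2}\lesssim N$. By Lemma \ref{lem:comp}, the last supremum is therefore dominated in expectation by a bounded number of copies of $\Xi_\tau(T)$. Thus $\E R_2\lesssim d^2k\tau^2+\E\,\Xi_\tau(T)$, and one more use of the Cauchy-Schwarz inequality completes the proof.
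\endproof

From here until the end of Section \ref{sec:dec}, the entries of $A$ are independent copies of a variable $\zeta$ that satisfies Assumption \ref{ass}.

\begin{Corollary}\label{cor:top}
If $V\subset T-T$ and $1\le k\le N$, then
$$
\E\sup_{v\in V}\|Av\|_{[k]}\lesssim E(T)+D_N(T)+d_2(V)\sqrt k\,(N/k)^{1/r}.
$$
\end{Corollary}

\proof
Apply Theorem \ref{thm:top} to $V$ with $\tau=(N/k)^{1/r}$, and use Lemma \ref{lem:sums}. Note that $E(V)\le2E(T)$, $D_N(V)\le2D_N(T)$ and $\log(eN/k)\lesssim\tau^2$.
\endproof

The second consequence of \eqref{eq:three} concerns a finite set of test vectors. It will replace the union bound in the chaining argument.

\begin{Lemma}\label{lem:finite}
There is a constant $C_0$ for which the following holds. Let $d_2(T)\le1$, $1\le h\le N$ and $\tau=(N/h)^{1/r}$. If $U\subset\R^N$ and $|U|\le e^{3h}$, then
$$
\E\max_{u\in U}\big(\|A^*u\|_T-C_0\sqrt h\,|u|\big)\lesssim
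G\max_{u\in U}|u|+E\max_{u\in U}\|u\|_4+\sqrt h\,(D+\sqrt h\,\tau)\max_{u\in U}\|u\|_\infty+\max_{u\in U}|u|.
$$
\end{Lemma}

\proof
Let $u$ be a maximizer, and let $\kappa$ be minus the logarithm of the probability of its observed value. Then $Pr(\kappa>3h+x)\le e^{-x}$ for $x\ge0$. Reveal $u$, then all the entries of $A$, and use \eqref{eq:three}.

Conditionally on $u$, Lemmas \ref{lem:comp} and \ref{lem:sums}(1) show that the variables $Z_{ij}$ contribute at most $C(|u|G+\|u\|_4E)$ to the expectation of $\|A^*u\|_T$.

The drifts contribute at most $|u|(\sum_{i,j}m_{ij}^2)^{1/2}$. By \eqref{eq:chain}, its conditional expectation is at most
$$
C|u|\sqrt\kappa\le C_0\sqrt h\,|u|+C|u|(\kappa-3h)_+^{1/2},
$$
and $\E(\kappa-3h)_+\le1$.

Finally, let $H$ be the set of exceptional positions. Then $\E|H|\lesssim\E\kappa\lesssim h$, and for every $t\in T$,
$$
\sum_{(i,j)\in H}|u_it_jA_{ij}|\le\|u\|_\infty|H|^{1/2}\big(\tau^2|H|+\Xi_\tau(T)\big)^{1/2}.
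$$
The claim follows from the Cauchy-Schwarz inequality and Lemma \ref{lem:sums}(2).
\endproof

\section{Coordinate projections of the index set}\label{sec:proj}

We now decompose $AT=\{(\inr{X_i,t})_{i=1}^N:t\in T\}$. Assume that $d_2(T)=1$, so that $G\gtrsim1$, and put
$$
\Theta=(G\sqrt N)^{1/2}=G\,(N/G^2)^{1/4}.
$$
Let $s_0\ge0$ be the smallest integer with $2^{s_0}\ge G^2$, and let $s_1$ be the largest integer with $2^{s_1}\le N$. In this section we assume that $s_0\le s_1$.

With the maps of \eqref{eq:mm}, set $\Delta_{s_0}t=\pi_{s_0}t$, and $\Delta_st=\pi_st-\pi_{s-1}t$ for $s_0<s\le s_1$. Then $\Delta_st$ takes at most $\exp(2^{s+1})$ values. Since $2^{s_0}\sim G^2$,
\begin{equation}\label{eq:incr}
\sum_{s=s_0}^{s_1}2^{s/2}|\Delta_st|\lesssim G,\qquad|\Delta_st|\lesssim G2^{-s/2},\qquad\sum_{s=s_0}^{s_1}G2^{-s/2}\lesssim1.
\end{equation}
Let $u_s(t)$ be the vector obtained from $A\Delta_st$ by replacing the $2^s$ coordinates of largest absolute value by $0$, with ties broken by the index. The regular part and the peaky part of $At$ are
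$$
a(t)=\sum_{s=s_0}^{s_1}u_s(t),\qquad b(t)=At-a(t).
$$

\begin{Lemma}\label{lem:regular}
There is a random variable $\Gamma$ with $\E\Gamma\lesssim1$ such that for all $t$, $s$ and $1\le k\le N$, the vector $u=u_s(t)$ satisfies
$$
\|u\|_\infty\lesssim\Gamma|\Delta_st|\,(N/2^s)^{1/r},\qquad
\|u\|_{[k]}\lesssim\Gamma|\Delta_st|\sqrt k\,(N/k)^{1/r},\qquad
\|u\|_4\lesssim\Gamma|\Delta_st|\,N^{1/4}.
$$
\end{Lemma}

\proof
Let $\Gamma$ be the smallest number for which $(Av)_i^*\le\Gamma|v|(N/i)^{1/r}$ whenever $v=\Delta_st$ for some $s$ and $t$, and $2^s\le i\le N$. Since $\|\inr{X_1,v}\|_{L_r}\lesssim|v|$,
$$
Pr\big((Av)_i^*>z|v|(N/i)^{1/r}\big)\le\binom Ni\Big(\frac{Ci}{z^rN}\Big)^i\le(eCz^{-r})^i.
$$
Summing over $i\ge2^s$, over the values of $\Delta_st$ and over $s$, we get $Pr(\Gamma>z)\lesssim z^{-r}$ for $z$ larger than a constant. Finally, $u_i^*\le\Gamma|\Delta_st|(N/\max\{i,2^s\})^{1/r}$, and $r>4$.
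\endproof

Applying Corollary \ref{cor:top} to each link of the chain would bound the peaky part with a logarithmic loss. Because $r>4$, the links can be grouped so that a bounded number of applications suffices.

\begin{Theorem}\label{thm:peaks}
$\E\sup_{t\in T}|b(t)|\lesssim E+D+\Theta$.
\end{Theorem}

\proof
We have
$$
b(t)=A(t-\pi_{s_1}t)+\sum_{s=s_0}^{s_1}\big(A\Delta_st-u_s(t)\big).
$$
Since $|t-\pi_{s_1}t|\lesssim G/\sqrt N$, Corollary \ref{cor:top} with $k=N$ bounds the expected supremum of the norm of the first term by $C(E+D+G)\lesssim E+D$.

Let $\theta=1/2-2/r>0$. Partition $\{s_0,\dots,s_1\}$ into at most $2+1/\theta$ intervals $\{s',\dots,s''\}$ with $s''-s'\le\theta(s_1-s_0)$. Fix one of them, and set
$$
v(t)=\sum_{s=s'}^{s''}\Delta_st,\qquad k=\min\{N,2^{s''+1}\}.
$$
Then $v(t)\in T-T$ and $|v(t)|\lesssim G2^{-s'/2}$. The vector $\sum_{s=s'}^{s''}(A\Delta_st-u_s(t))$ has at most $k$ non-zero coordinates, so its norm is at most
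$$
\|Av(t)\|_{[k]}+\sum_{s=s'}^{s''}\|u_s(t)\|_{[k]}.
$$
By Corollary \ref{cor:top}, Lemma \ref{lem:regular} and \eqref{eq:incr}, the expected supremum of this is
$$
\lesssim E+D+G2^{-s'/2}\sqrt k\,(N/k)^{1/r}.
$$
Put $x=N/2^{s_0}\le N/G^2$. Then $2^{-s'/2}\sqrt k\lesssim x^{\theta/2}$ and $N/k\le x$. The last term is therefore $\lesssim Gx^{\theta/2+1/r}=Gx^{1/4}\le\Theta$.
\endproof

\section{Estimates on the product process}\label{sec:est}

\subsection{The decoupled process}\label{sec:dec}

\begin{Theorem}\label{thm:dec}
If $A'$ is an independent copy of $A$, then
$$
\E\sup_{t,t'\in T}|\inr{At,A't'}|\lesssim\sqrt N\,dG+E^2+D^2.
$$
\end{Theorem}

\proof
By homogeneity we may assume that $d=1$. If $s_0>s_1$, then $N\lesssim G^2\lesssim E^2$. In that case, by independence and Corollary \ref{cor:top} with $k=N$, the left-hand side is at most $(\E\sup_t|At|)^2\lesssim E^2+D^2$.

Assume that $s_0\le s_1$. Decompose $At=a+b$ and $A't'=a'+b'$ as in Section \ref{sec:proj}, with primes marking the objects defined by $A'$. Then
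\begin{equation}\label{eq:four}
\inr{At,A't'}=\inr{At,a'}+\inr{a,A't'}-\inr{a,a'}+\inr{b,b'}.
\end{equation}
By independence and Theorem \ref{thm:peaks}, the last term contributes at most $C(E^2+D^2+G\sqrt N)$.

The first two terms of \eqref{eq:four} contribute equally, and for the first one
$$
\sup_{t\in T}|\inr{At,a'(t')}|\le\sum_s\|A^*u_s'(t')\|_T.
$$
Condition on $A'$, and apply Lemma \ref{lem:finite} to $U_s=\{u_s'(t'):t'\in T\}$ with $h=2^s$ and $\tau_s=(N/2^s)^{1/r}$. By Lemma \ref{lem:regular} and \eqref{eq:incr}, the subtracted terms satisfy, for every $t'$,
$$
\sum_s2^{s/2}|u_s'(t')|\lesssim\Gamma'\sqrt N\sum_s2^{s/2}|\Delta_st'|\lesssim\Gamma'G\sqrt N.
$$
The sum over $s$ of the right-hand sides in Lemma \ref{lem:finite} is at most
$$
C\Gamma'\sum_{s=s_0}^{s_1}G2^{-s/2}\Big(G\sqrt N+EN^{1/4}+2^{s/2}\tau_sD+2^s\tau_s^2\Big).
$$
These series are geometric, and
$$
\sum_sG2^{-s/2}\lesssim1,\qquad G\sum_s\tau_s\lesssim G(N/G^2)^{1/r}\le\Theta,\qquad\sum_s2^{s/2}\tau_s^2\lesssim\sqrt N,
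$$
where the last estimate uses $r>4$. Since $EN^{1/4}\le E^2+\sqrt N$ and $\Theta D\le D^2+G\sqrt N$, the first two terms of \eqref{eq:four} contribute at most $C(G\sqrt N+E^2+D^2)$.

It remains to consider $\inr{a,a'}$. Multiplying the $i$-th row of $A$ by a sign multiplies the $i$-th coordinate of each $u_s(t)$ by that sign. We may therefore replace $\inr{a,a'}$ by $\sum_i\eps_ia_ia_i'$, with independent random signs $\eps_i$. Write the coordinatewise product of $a(t)$ and $a'(t')$ as $\sum_sw_s$, where
$$
w_s=u_s(t)\cdot\sum_{p\le s}u_p'(t')+u_s'(t')\cdot\sum_{p<s}u_p(t).
$$
Given $A$ and $A'$, the vector $w_s$ takes at most $\exp(8\cdot2^s)$ values. By H\"older's inequality, Lemma \ref{lem:regular} and \eqref{eq:incr},
$$
|w_s|\lesssim\Gamma\Gamma'\sqrt N\,(|\Delta_st|+|\Delta_st'|).
$$
Hoeffding's inequality and a union bound give $\E_\eps\max_s\max_{w_s\ne0}|\inr{\eps,w_s}|/(2^{s/2}|w_s|)\lesssim1$. Hence
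$$
\E_\eps\sup_{t,t'}\Big|\sum_i\eps_ia_ia_i'\Big|\lesssim\sup_{t,t'}\sum_s2^{s/2}|w_s|\lesssim\Gamma\Gamma'G\sqrt N,
$$
and $\E\Gamma\Gamma'\lesssim1$ by independence.
\endproof

\subsection{Lower estimates}

\begin{Theorem}\label{thm:lower}
Let the entries of $A$ be independent copies of a symmetric variable $\xi$ that has variance one and is equivalent to $\zeta$. Then ${\cal Q}=NQ_N(T)$ satisfies
$$
{\cal Q}\gtrsim\sqrt N\,dG+E^2+D^2.
$$
\end{Theorem}

\proof
By Lemma \ref{lem:comp}, replacing $\zeta$ by $\xi$ changes $E$ and $D$ by constant factors, and $g\prec C\xi$. Also, $\E|\xi|^r\lesssim1$ and $Pr(|\xi|>2)\gtrsim1$. Fix $v\in T$ with $|v|=d$, and put $y_i=\inr{X_i,v}$.

We begin with a single point. We have
$$
{\rm Var}(y_1^2)={\rm Var}(\xi^2)\sum_jv_j^4+4\sum_{j<l}v_j^2v_l^2\gtrsim d^4,
$$
and $\|y_1^2\|_{L_{r/2}}\lesssim d^2$ with $r/2>2$. By H\"older's inequality, $\E|y_1^2-d^2|\gtrsim d^2$. Symmetrization and Khintchine's inequality then give
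\begin{equation}\label{eq:point}
{\cal Q}\ge\E\Big|\sum_i(y_i^2-d^2)\Big|\gtrsim d^2\sqrt N.
\end{equation}

Next, integrating out all the rows but the first, ${\cal Q}\ge\E\sup_t|\inr{X_1,t}^2-|t|^2|$. Hence $E^2\lesssim{\cal Q}+d^2\lesssim{\cal Q}$.

To treat $D$, multiply the columns of $A$ by independent random signs. This preserves the law of $A$, and averaging over the signs shows that
$$
\E\sup_t\Big|\sum_jt_j^2\sum_i(A_{ij}^2-1)\Big|\le{\cal Q}.
$$
Symmetrize, and use the contraction principle to keep only the largest entry of each column. With $M_j=\max_iA_{ij}^2$, this gives $\E\sup_t|\sum_j\eps_jt_j^2(M_j-1)|\le2{\cal Q}$. Symmetrizing once more,
$$
\E\sup_t\sum_jt_j^2M_j\le4{\cal Q}+d^2\,\E M_1.
$$
Since $\E M_1\le(N\E\xi^4)^{1/2}$, it follows from \eqref{eq:point} that $D^2\lesssim{\cal Q}$.

We turn to the gaussian term. For $J\subset\{1,\dots,n\}$ write $X_i^J$ and $v^J$ for the coordinate projections, and $y_i^J=\inr{X_i^J,v}$. Changing the signs of the columns in $J^c$ preserves the law of $A^*Av-Nv$. The part of this vector that is odd under the change is $\sum_iZ_i$, where
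$$
Z_i=y_i^{J^c}X_i^J+y_i^JX_i^{J^c}.
$$
Thus $\E\|\sum_iZ_i\|_T\le{\cal Q}$. The $Z_i$ are independent and symmetric, so by the contraction principle
$$
\E\Big\|\sum_i\eps_i\,{\rm sign}(y_i^{J^c})Z_i\Big\|_T\le{\cal Q}.
$$
Integrating over the columns in $J^c$, the $i$-th term becomes $\eps_i(\alpha X_i^J+y_i^Jz)$. Here $\alpha=\E|y_1^{J^c}|\gtrsim|v^{J^c}|$, and $z=\E\,{\rm sign}(y_1^{J^c})X_1^{J^c}$ satisfies $|z|\le1$ because $X_1$ is isotropic. Therefore
\begin{equation}\label{eq:J}
|v^{J^c}|\,\E\Big\|\sum_iX_i^J\Big\|_T\lesssim{\cal Q}+d^2\sqrt N\lesssim{\cal Q}.
\end{equation}
If $|v_j|\ge d/2$ for some $j$, use \eqref{eq:J} with $J^c=\{j\}$, and note that $\E\|\sum_iX_i^{\{j\}}\|_T\le d\sqrt N$. Otherwise there is a set $J$ with $|v^J|,|v^{J^c}|\ge d/2$, and we use \eqref{eq:J} for both $J$ and $J^c$. In either case $d\,\E\|\sum_iX_i\|_T\lesssim{\cal Q}$. Since $g\prec C\xi$, we have $\sqrt N\,G\lesssim\E\|\sum_iX_i\|_T$, which completes the proof.
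\endproof

\subsection{Proofs of Theorems A and B}

\noindent{\bf Proof of Theorem A.} The second part is Theorem \ref{thm:lower}. For the first, let $A_1,\dots,A_n$ be the columns of $A$, and write
$$
\inr{At,At'}-N\inr{t,t'}=\sum_jt_jt_j'\sum_i(A_{ij}^2-1)+\sum_{j\ne l}t_jt_l'\inr{A_j,A_l}.
$$
By symmetrization and Lemma \ref{lem:comp}, the expected supremum of the first sum is at most a constant times the quantity in Lemma \ref{lem:sums}(3).

Let $J$ be a uniformly chosen subset of $\{1,\dots,n\}$. The second sum equals
$$
4\,\E_J\sum_{j\in J,\,l\notin J}t_jt_l'\inr{A_j,A_l}.
$$
For a fixed $J$ we may replace the columns $A_l$, $l\notin J$, by those of an independent copy $A'$. The entries have mean zero, so the resulting process is a conditional expectation of $\inr{At,A't'}$. Hence the expected supremum of the second sum is at most $4\,\E\sup_{t,t'}|\inr{At,A't'}|$.

This last supremum is convex in each entry separately. By symmetrization and Lemma \ref{lem:comp}, $A_{ij}\prec C\zeta$, so at the cost of a constant all the entries may be replaced by copies of $\zeta$. The claim now follows from Theorem \ref{thm:dec}.
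\endproof

\noindent{\bf Proof of Theorem B.} The function $-\log Pr(\xi^2>x)$ is concave, increasing and unbounded. Its generalized inverse is therefore convex and vanishes at $0$. Thus $\xi$ has the law of $\eps\phi(Y)$ with $\phi^2$ convex and $\phi(0)=0$. Apply Theorem \ref{thm:top} with $k=N$ and $\tau=0$. Since $d^2\sigma^2N\le\E\,\Xi_0(T)$,
$$
\E\sup_{t\in T}|At|\lesssim W(T)+(\E\,\Xi_0(T))^{1/2}.
$$
Regard $A$ as a sum of $Nn$ independent matrices with one entry each, and use the seminorm $A\mapsto\sup_{t\in T}|At|$. The square of the seminorm of each summand is at most $\Xi_0(T)$, so \eqref{eq:hj} yields the upper estimate.

Conversely, $W(T)\le\E\sup_t|At|$. Averaging over random signs of the columns gives $\E\,\Xi_0(T)\le\E\sup_t|At|^2$.
\endproof

\noindent{\bf Proofs of Corollary \ref{cor:moments}, \eqref{eq:exp} and \eqref{eq:rip}.} Up to scaling, the Pareto variable corresponds to $\phi(y)=(e^{y/q}-1)/(e^{1/q}-1)$, which satisfies Assumption \ref{ass}. By Markov's inequality it dominates the entries, with a constant that depends on $q$ and $L$. The tail of $N^{-1/q}\max_{i\le N}|\zeta_i|$ is at most a constant times that of $|\zeta|$. By Lemma \ref{lem:comp}, $D^2\lesssim N^{2/q}\,\E\sup_t\sum_jt_j^2\zeta_j^2$, and the corollary follows from Theorem A.

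In the exponential case, $\max_{i\le N}|\zeta_i|$ is stochastically smaller than $\log N+|\zeta|$. Moreover, $\E\sup_t\sum_jt_j^2\zeta_j^2\le\E\|(\zeta_j)\|_T^2\lesssim E^2$, by averaging over signs and Borell's lemma. Thus $D^2\lesssim d^2\log^2(eN)+E^2\lesssim\sqrt N\,dG+E^2$, which gives \eqref{eq:exp}.

Finally, let $U_k$ be the set of $k$-sparse unit vectors. Then $Q_N(U_{\lfloor k/2\rfloor})\le\E\delta_k\le Q_N(U_k)$. The usual estimates on order statistics give
$$
G(U_k)\sim\sqrt{k\log(en/k)},\qquad E(U_k)\sim\sqrt k\,(n/k)^{1/q},\qquad D_N^2(U_k)=\E\max_{i,j}\zeta_{ij}^2\sim(nN)^{2/q},
$$
and \eqref{eq:rip} follows from Theorem A.
\endproof

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AZ} P. Abdalla, N. Zhivotovskiy, Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails, J. Eur. Math. Soc. 28 (2026), 1809--1847.
\bibitem{ALLPT} R. Adamczak, R. Lata{\l}a, A. Litvak, A. Pajor, N. Tomczak-Jaegermann, Chevet type inequality and norms of submatrices, Studia Math. 210 (2012), 35--56.
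\bibitem{BY} Z.D. Bai, Y.Q. Yin, Limit of the smallest eigenvalue of a large dimensional sample covariance matrix, Ann. Probab. 21 (1993), 1275--1294.
\bibitem{BM} D. Bartl, S. Mendelson, Random embeddings with an almost Gaussian distortion, Adv. Math. 400 (2022), 108261.
\bibitem{Ch} S. Chevet, S\'eries de variables al\'eatoires gaussiennes \`a valeurs dans $E\hat\otimes_\eps F$, S\'eminaire sur la g\'eom\'etrie des espaces de Banach 1977--1978, expos\'e 19.
\bibitem{DHUW} T. Diao, X. Hu, V.V. Ulyanov, H. Wang, Uniform concentration for $\alpha$-subexponential random operators, arXiv:2603.09487.
\bibitem{FKS} J. Friedman, J. Kahn, E. Szemer\'edi, On the second eigenvalue in random regular graphs, Proc. 21st STOC (1989), 587--598.
\bibitem{GLPT} O. Gu\'edon, A. Litvak, A. Pajor, N. Tomczak-Jaegermann, On the interval of fluctuation of the singular values of random matrices, J. Eur. Math. Soc. 19 (2017), 1469--1505.
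\bibitem{KM} B. Klartag, S. Mendelson, Empirical processes and random projections, J. Funct. Anal. 225 (2005), 229--245.
\bibitem{KW} S. Kwapie\'n, W.A. Woyczy\'nski, {\it Random series and stochastic integrals: single and multiple}, Birkh\"auser, 1992.
\bibitem{LS} R. Lata{\l}a, M. Strzelecka, Chevet-type inequalities for subexponential Weibull variables and estimates for norms of random matrices, Electron. J. Probab. 29 (2024).
\bibitem{LT} M. Ledoux, M. Talagrand, {\it Probability in Banach spaces}, Springer, 1991.
\bibitem{Mar} K. Marton, A measure concentration inequality for contracting Markov chains, Geom. Funct. Anal. 6 (1996), 556--571.
\bibitem{Men} S. Mendelson, Upper bounds on product and multiplier empirical processes, Stochastic Process. Appl. 126 (2016), 3652--3680.
\bibitem{MPT} S. Mendelson, A. Pajor, N. Tomczak-Jaegermann, Reconstruction and subgaussian operators in asymptotic geometric analysis, Geom. Funct. Anal. 17 (2007), 1248--1282.
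\bibitem{MP} S. Mendelson, G. Paouris, On generic chaining and the smallest singular value of random matrices with heavy tails, J. Funct. Anal. 262 (2012), 3775--3811.
\bibitem{RZ} D. Russo, J. Zou, How much does your data exploration overfit? Controlling bias via information usage, IEEE Trans. Inform. Theory 66 (2020), 302--323.
\bibitem{Seg} Y. Seginer, The expected norm of random matrices, Combin. Probab. Comput. 9 (2000), 149--166.
\bibitem{SV} N. Srivastava, R. Vershynin, Covariance estimation for distributions with $2+\eps$ moments, Ann. Probab. 41 (2013), 3081--3111.
\bibitem{Tal} M. Talagrand, {\it Upper and lower bounds for stochastic processes}, 2nd ed., Springer, 2021.
\bibitem{Tik} K. Tikhomirov, Sample covariance matrices of heavy-tailed distributions, Int. Math. Res. Not. (2018), 6254--6289.
\bibitem{Zh} H. Zhang, Weak and strong moments of log-concave measures, arXiv:2611.18867.
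\end{thebibliography}}

\end{document}
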